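\documentclass{amsart}
\usepackage{amssymb}
\usepackage[headings]{fullpage}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\vp}{\varphi}
\newcommand{\Dcris}{\DD_{\mathrm{cris}}}
\newcommand{\DdR}{\DD_{\mathrm{dR}}}
\newcommand{\Iw}{\mathrm{Iw}}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\image}{Im}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\newtheorem{theorem}{Theorem}[section]
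\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lettertheorem}{Theorem}
\renewcommand{\thelettertheorem}{\Alph{lettertheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Coleman maps and the $p$-adic regulator for de Rham representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lei, Loeffler and Zerbes used Wach modules to factor the Perrin-Riou regulator of a crystalline representation into bounded Coleman maps and a logarithmic matrix, whose elementary divisors they computed. We extend the construction and the computation to all de Rham representations with non-negative Hodge--Tate weights, over any finite extension of $\Qp$ with $p$ odd. The Wach module is replaced by a lattice cut out by Bloch--Kato conditions. We determine the cokernel of the Coleman map integrally, and the cokernel of the regulator, with no condition on Frobenius eigenvalues. We also show that the diagonalising basis can always be taken tempered, and can be taken bounded precisely for potentially ordinary representations.
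\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

Fix an odd prime $p$. Let $T$ be a stable lattice in a crystalline representation $V$ of $G_{\Qp}$ with non-negative Hodge--Tate weights and no trivial quotient. Write $\Lambda\subset\cH$ for the Iwasawa algebra and the distribution algebra of the cyclotomic Galois group. By work of Berger \cite{Ber03}, Perrin-Riou's regulator factors through the Wach module $\NN(T)$ as
\begin{equation}\label{eq:factor}
H^1_{\Iw}(\Qp,T)=\NN(T)^{\psi=1}\xrightarrow{\ 1-\vp\ }(\vp^*\NN(T))^{\psi=0}\hookrightarrow\cH\otimes\Dcris(V).
\end{equation}
The middle term is free over $\Lambda$. The coordinates of the first arrow are the \emph{Coleman maps} of \cite{LLZ10}, and the matrix of the second is the \emph{logarithmic matrix}.

The main theorem of \cite{LLZ11} expresses the elementary divisors of the logarithmic matrix in terms of the Hodge--Tate weights. Its proof goes through a non-critical refinement of $V$. When no eigenvalue of $\vp$ lies in $p^{\mathbb Z}$, the authors combine it with the explicit reciprocity law \cite{Col98} to find the cokernel of the first arrow after inverting $p$, and the elementary divisors of the composite. For modular forms they also find the integral images of the Coleman maps up to finite index.

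Perrin-Riou \cite{PR21} has since returned to the elementary divisors of the regulator. B\"uy\"ukboduk and Lei \cite{BL} studied integral Coleman maps for a class of crystalline representations of unramified fields. Outside the crystalline case, big exponential maps were constructed by Colmez \cite{Col98}, by Perrin-Riou \cite{PR01} for semistable representations of unramified fields, and by Nakamura \cite{Nak} and Riedel \cite{Rie} for de Rham $(\vp,\Gamma)$-modules. Nakamura also computed the determinant of his map; see \cite{Pot} for crystalline $(\vp,\Gamma)$-modules. These constructions generalise the composite in \eqref{eq:factor}, or its inverse. Our aim is to generalise the factorisation itself, together with the results of \cite{LLZ11} about it.

\subsection{Main results}

Let $K$ and $E$ be finite extensions of $\Qp$. Put $K_n=K(\mu_{p^n})$, $K_\infty=\bigcup K_n$, $H=G_{K_\infty}$ and $\Gamma=\Gal(K_\infty/K)$. From now on $V$ is \emph{any} $E$-linear de Rham representation of $G_K$ with non-negative Hodge--Tate weights, and $T$ is a stable lattice in $V$. Put $m=[K:\Qp]\dim_EV$, and list the weights as $r_1\le\dots\le r_m$, so that $\dim_E\Fil^{-j}\DdR(V)=\#\{i:r_i\le j\}$.

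To replace the right-hand term of \eqref{eq:factor}, let $\cM=\NN_{\mathrm{dR}}(V)$ be Berger's $p$-adic differential equation, and set
\begin{equation}\label{eq:P}
\cM_f=(1-\vp)\cM+\sum_{n\ge1,\ j\ge0}t^j\Dcris(V|_{G_{K_n}}),\qquad \cP(V)=\cM^{\psi=0}\cap\cM_f .
\end{equation}
The module $\cP(V)$ depends only on $\cM$, and hence not on the Hodge filtration. It is a variant of the modules $\DD_{\infty,*}$ of \cite{PR01,Rie}. The \emph{regulator} is the map $\cL_V=1-\vp:H^1_{\Iw}(K,T)\to\cP(V)$.

To replace the middle term, recall that $H^1(K_\infty,T)=\DD(T)/(1-\vp)$, where $\DD(T)$ is the $(\vp,\Gamma)$-module of $T$. For $n\ge1$, let $Z_n(V)\subseteq H^1(K_\infty,V)$ be the sum of the images of the groups $H^1_f(K_n,V(-j))(j)$ for $j\ge0$. Let $Z_n(T)$ be its preimage in $H^1(K_\infty,T)$, and set
\begin{equation}\label{eq:W}
\cW_n(T)=\{y\in\DD(T)^{\psi=0}:[y]\in Z_n(T)\},\qquad\cW_n(V)=\cW_n(T)[1/p].
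\end{equation}

Let $\chi$ be the cyclotomic character and $\gamma_n$ a generator of $\Gamma_n=\Gal(K_\infty/K_n)$. Define
\[
\ell_j=\frac{\log\gamma_1}{\log\chi(\gamma_1)}-j,\qquad\omega_{n,j}=\chi(\gamma_n)^{-j}\gamma_n-1,\qquad\lambda_k=\prod_{j=0}^{k-1}\ell_j,\qquad\fn_{n,k}=\prod_{j=0}^{k-1}\frac{\ell_j}{\omega_{n,j}}.
\]
Up to a scalar, $\fn_{1,k}$ is the element $\fn_k$ of \cite{LLZ11}. Let $n_0(V)$ be the least $n\ge1$ such that $\Gamma_n$ acts on the invariants $V^H$ and the coinvariants $V_H$ by sums of powers of $\chi$. We have $n_0(V)=1$ if $V$ is absolutely irreducible of dimension $>1$, or if $V$ is semistable and $K_\infty/K$ is totally ramified.

\begin{lettertheorem}[Theorems \ref{thm:free} and \ref{thm:main}]\label{A}
For every $n\ge1$, $\cW_n(T)$ is a free $\Lambda$-module of rank $m$, contained in the free $\cH$-module $\cP(V)$ of rank $m$. For $n\ge n_0(V)$, the elementary divisors of
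\[\cP(V)\big/\bigl(\cH\otimes_\Lambda\cW_n(T)\bigr)\]
are $[\fn_{n,r_1};\dots;\fn_{n,r_m}]$.
\end{lettertheorem}

Theorem \ref{thm:main} also determines the quotient for $n<n_0(V)$. The next result shows that Theorem \ref{A} contains \cite[Theorem A]{LLZ11}.

\begin{lettertheorem}[Theorems \ref{thm:target} and \ref{thm:wach}]\label{B}
Suppose that $K=\Qp$ and that $V$ is crystalline with no trivial quotient. Then $\cP(V)=\cH\otimes_E\Dcris(V)$ and $\cW_n(T)=((\vp^n)^*\NN(T))^{\psi=0}$ for all $n\ge1$.
\end{lettertheorem}

A basis of $\cW_n(T)$ thus gives Coleman maps $\Col_i:H^1_{\Iw}(K,T)\to\Lambda$ for every de Rham lattice. The following extends \cite[Theorems B, C and E]{LLZ11}. Even for crystalline $V$, it removes the condition on eigenvalues and the need to invert $p$.

\begin{lettertheorem}[Theorems \ref{thm:free} and \ref{thm:images}]\label{C}
There is an exact sequence of $\Lambda$-modules
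\[0\to T^H\to H^1_{\Iw}(K,T)\xrightarrow{1-\vp}\cW_n(T)\to Z_n(T)\to H^2_{\Iw}(K,T).\]
The image of each $\Col_i$ has finite index in the ideal of elements of $\Lambda$ vanishing at a certain finite set of characters.
\end{lettertheorem}

For the regulator, let $\Sigma$ be the set of characters $x=\chi^j\theta$ of $\Gamma$ with $j\ge0$ and $\theta$ of finite order, up to conjugacy over $E$. Let $E_x$ be the field of values of $x$. Let $a_x$ and $b_x$ be the multiplicities of $x$ in $V^H$ and in $V_H(-1)$, and put
\[e_x=\#\{i:r_i>j\}+a_x-b_x .\]

\begin{lettertheorem}[Theorem \ref{thm:reg}]\label{D}
We have $\cP(V)/\cH\cdot\image(\cL_V)\cong\prod_{x\in\Sigma}E_x^{e_x}$. The $i$th elementary divisor of this module has simple zeros, exactly at those $x$ with $e_x>m-i$. If $V^H=V_H=0$, the elementary divisors are $[\lambda_{r_1};\dots;\lambda_{r_m}]$.
\end{lettertheorem}

We claim no novelty for this last list where Perrin-Riou's own theory applies (see \cite{LLZ11,PR21}). The point of Theorem \ref{D} is the general de Rham case, in which it refines the determinant formula of \cite{Nak} for Galois representations.

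Finally, one can ask how much growth is needed to diagonalise. Let $\cH_\infty\subset\cH$ be the ring of tempered distributions.

\begin{lettertheorem}[Theorems \ref{thm:main} and \ref{thm:bounded}]\label{E}
Let $n\ge n_0(V)$. Any basis of $\cW_n(T)$ can be transformed, by a matrix in $\SL_m(\cH_\infty)$, into the form $(\fn_{n,r_i}v_i)_i$ with $(v_i)_i$ a basis of $\cP(V)$. This can be done by a matrix in $\GL_m(\Lambda[1/p])$, for some $n\geq n_0(V)$, if and only if $V$ is potentially ordinary.
\end{lettertheorem}

\begin{remark}
The proofs use neither refinements nor the explicit reciprocity law. The use of $\lambda_h$ to move from $\cM$ back into the $(\vp,\Gamma)$-module of $V$ is due to Berger \cite{Ber03}, and to Nakamura \cite{Nak} in the de Rham case. Links between Wach modules and Bloch--Kato groups, related to Theorem \ref{B}, appear in \cite{BB} and \cite{Abh}. For general $V$ we do not assert that $\cP(V)$ has a canonical identification with $\cH\otimes\DdR(V)$.
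\end{remark}

\subsection{Setup and notation}

\subsubsection{Iwasawa algebras}

Let $\cO$ be the ring of integers of $E$ and $\varpi$ a uniformiser. Write $\Gamma=\Delta\times\Gamma_1$, $X=\gamma_1-1$ and $u=\chi(\gamma_1)$, and take $\gamma_n=\gamma_1^{[K_n:K_1]}$. Then $\Lambda=\cO[\Delta][[X]]$, and $\cH$ consists of the series in $E[\Delta][[X]]$ converging on the open unit disc. Put $\Lambda_E=\Lambda[1/p]$. A series $f$ is \emph{tempered} if its Gauss norms satisfy $|f|_\rho=O(|\log\rho|^{-s})$ as $\rho\to1$, for some $s$. These rings are products of domains indexed by the characters of $\Delta$, and the words ``rank'' and ``torsion'' are meant componentwise.

For $x=\chi^j\theta\in\Sigma$ we write $j(x)=j$, and $\fm_x$ for the kernel of evaluation $\cH\to E_x$. Let $\Sigma_n\subset\Sigma$ be the subset where $\theta$ is trivial on $\Gamma_n$. For $j\geq 0$ the zeros of $\ell_j$ are the $x\in\Sigma$ with $j(x)=j$, and the zeros of $\omega_{n,j}$ are those among them which lie in $\Sigma_n$. All these zeros are simple. We write $Q[I]$ for the submodule of $Q$ killed by $I$.

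By \cite{Laz}, the components of $\cH$ are B\'ezout domains, and $\cH/\lambda_h=\prod_{j(x)<h}E_x$. Tensoring with a finitely presented module commutes with products. So a finitely presented $\cH$-module $Q$ killed by $\lambda_h$ satisfies, functorially,
\begin{equation}\label{eq:product}
Q=\prod_xQ/\fm_xQ,\qquad Q[\fm_x]\xrightarrow{\ \sim\ }Q/\fm_xQ .
\end{equation}

\subsubsection{$(\vp,\Gamma)$-modules}

Let $\cR$ be the Robba ring of $K$ with coefficients in $E$. We write $\DD(V)\supset\DD^\dagger(V)\subset\cD=\DD^\dagger_{\mathrm{rig}}(V)$ for the usual $(\vp,\Gamma)$-modules of $V$. On any $(\vp,\Gamma)$-module $\cE$ the operator $\psi$ is surjective and $\psi(1-\vp)=\psi-1$. This gives an exact sequence
\begin{equation}\label{eq:five}
0\to\cE^{\vp=1}\to\cE^{\psi=1}\xrightarrow{1-\vp}\cE^{\psi=0}\to\cE/(1-\vp)\xrightarrow{\psi}\cE/(\psi-1)\to0 .
\end{equation}
We use the following known results, in which $\omega=\omega_{n,j}$ with $n\ge1$ and $j\in\mathbb Z$.

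\begin{enumerate}
\item[(F1)] (See \cite{CC98,CC99,PR94}.) For $\cE=\DD(T)$, the first, second, fourth and fifth terms of \eqref{eq:five} are $T^H$, $H^1_{\Iw}(K,T)$, $H^1(K_\infty,T)$ and $H^2_{\Iw}(K,T)\cong T_H(-1)$. The $\Lambda$-module $H^1_{\Iw}(K,T)$ is finitely generated of rank $m$ and lies in $\DD^\dagger(V)$. The element $\omega$ acts bijectively on $\DD(T)^{\psi=0}$ and on $\DD^\dagger(V)^{\psi=0}$.

\item[(F2)] The map $1-\vp$ is bijective on $\cD/\DD^\dagger(V)$ \cite[Proposition 1.2.6]{Ked}. Let $\cE$ be any of $\DD(V)$, $\DD^\dagger(V)$, $\cD$. Then $\cE^{\vp=1}=V^H$. Compatibly with the inclusions, $H^1(K_n,V(-j))(j)$ is the space of pairs $(y,z)\in\cE^2$ with $\omega y=(1-\vp)z$, modulo the pairs $((1-\vp)a,\omega a)$ \cite{Liu}. Hence $(y,z)\mapsto[y]$ identifies each of the three spaces $(\cE/(1-\vp))[\omega]$ with the quotient of this group by $V^H/\omega$. For $\cE=\DD(V)$ this map is restriction to $K_\infty$, up to sign.

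\item[(F3)] (See \cite[\S\S3--4]{KPX}, and \cite{Pot,Liu}.) Let $\cE$ be a $(\vp,\Gamma)$-module over $\cR$. The action of $\Gamma$ extends to $\cH$. The module $\cE^{\psi=1}$ is finitely generated over $\cH$. The module $\cE^{\psi=0}$ is torsion-free, and $\omega$ acts bijectively on it. The space $\cE/(\psi-1)$ is finite-dimensional, and its quotient by $\omega$ is dual to $(\cE^\vee)^{\vp=1}[\omega_{n,-1-j}]$. Finally, $\cD^{\psi=1}=\cH\otimes_\Lambda\DD(T)^{\psi=1}$ and $\cD/(\psi-1)\cong H^2_{\Iw}(K,V)$.
\end{enumerate}

\subsubsection{De Rham representations}

\begin{enumerate}
\item[(F4)] (See \cite{Ber02,Ber08}.) For every representation $W$ of $G_{K_n}$ we have $\Dcris(W)=\DD^\dagger_{\mathrm{rig}}(W)[1/t]^{\Gamma_n}$. The module $\cD[1/t]$ is an increasing union of $\Gamma$-stable subspaces, on each of which there are equivariant injections $\iota_N$ into $K_N((t))\otimes_K\DdR(V)$ for $N\gg0$. The image of a basis of $\cD$ spans $\Fil^0$ over $K_N[[t]]\otimes E$. The set
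\[\cM=\{y\in\cD[1/t]:\iota_N(y)\in K_N[[t]]\otimes_K\DdR(V)\text{ for all }N\gg0\}\]
is a $(\vp,\Gamma)$-module over $\cR$ with $\ell_0\cM\subseteq t\cM$. This construction applies to all de Rham representations and commutes with duals. For our $V$ we have $t^{r_m}\cM\subseteq\cD\subseteq\cM$.

\item[(F5)] For a de Rham representation $W$ of $G_{K_n}$ there is a natural exact sequence \cite[Corollary 3.8.4]{BK}
\[0\to H^0(K_n,W)\to\Dcris(W)\to\Dcris(W)\oplus\DdR(W)/\Fil^0\to H^1_f(K_n,W)\to0 .\]
\end{enumerate}

Since $\ell_j(t^jy)=t^j\ell_0y$, it follows from (F4) that
\begin{equation}\label{eq:lambda}
\lambda_k\cM\subseteq t^k\cM\quad\text{for all }k\ge0,\qquad\text{and}\qquad\lambda_h\cM\subseteq\cD\quad\text{for }h\ge r_m .
\end{equation}

\subsubsection{Elementary divisors}

Let $A\subseteq B$ be free $\cH$-modules of rank $m$. We say that $B/A$ has elementary divisors $[f_1;\dots;f_m]$ if $f_1\mid\dots\mid f_m$ and $B$ has a basis $(v_i)$ such that $(f_iv_i)$ is a basis of $A$. We construct such bases by interpolation, which gives control on their growth.

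\begin{lemma}\label{lem:interp}
Given $c_x\in\cO_{E_x}$ for each zero $x$ of $\lambda_h$, there is $f\in\cH_\infty$ with $f(x)=c_x$ for all these $x$.
\end{lemma}

\begin{proof}
We work on one component. We have $X(x)=u^j\zeta-1$, with $\zeta$ a root of unity of order $p^{k}$, say $k=k(x)$. Let $P_x\in\cO[X]$ be the minimal polynomial of $X(x)$. The finitely many $x$ with $k=0$ are dealt with by constant multiples of $\lambda_h/P_x$, so assume $k\ge1$. Then $|X(x)|=|\zeta-1|$, which gives
\[|X(x)|^{p^k}=p^{-p/(p-1)},\qquad|P_x|_\rho\ge|P_x(0)|\ge p^{-1}.\]
Also $|P_x'(x)|\le1$, and $|\lambda_h'(x)|$ takes finitely many values, all non-zero. Hence the numbers
\[c'_x=c_xX(x)^{-p^k}P'_x(x)/\lambda'_h(x)\]
are bounded. The different of $E/\Qp$ multiplies $\cO_{E_x}$ into $\cO[\zeta]=\cO[X(x)]$. So there are $g_x\in E[X]$ with uniformly bounded coefficients and $g_x(x)=c_x'$. Put $f=\sum_xg_xX^{p^{k(x)}}\lambda_h/P_x$. The term indexed by $x$ has norm at most $C\rho^{p^{k(x)}}|\lambda_h|_\rho$, with $C$ independent of $x$ and $\rho$. The sum therefore converges to a tempered series, and it has the required values.
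\end{proof}

\begin{lemma}\label{lem:smith}
Let $A\subseteq B$ be free of rank $m$ with $\lambda_hB\subseteq A$, and put $d_x=\dim_{E_x}(B/A)[\fm_x]$. Suppose that $f_1,\dots,f_m$ are divisors of $\lambda_h$, and that $f_i$ vanishes exactly at the $x$ with $d_x>m-i$.
\begin{enumerate}
\item[(a)] If $(w_i)$ is a basis of $A$ with $w_i\in f_iB$, then $(w_i/f_i)$ is a basis of $B$.
\item[(b)] Any basis of $A$ can be transformed into one as in (a) by a matrix in $\SL_m(\cH_\infty)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), let $B'$ be the span of the $w_i/f_i$. The module $B'/A\cong\bigoplus\cH/f_i$ is contained in $B/A$, and its $\fm_x$-torsion has dimension $d_x$. So $B'=B$ by \eqref{eq:product}.

For (b), use the basis to identify $A/\fm_xA$ with $E_x^m$. The kernel of $A/\fm_xA\to B/\fm_xB$ has dimension $d_x$. Choose $U_x\in\SL_m(\cO_{E_x})$ whose last $d_x$ rows span it. By Gaussian elimination over the local ring $\cO_{E_x}$, the matrix $U_x$ is a product of elementary matrices. Allowing trivial factors, we can take the number and the positions of these to depend only on $m$. Interpolating their entries by Lemma \ref{lem:interp} gives $U\in\SL_m(\cH_\infty)$ with $U(x)=U_x$ at each zero of $\lambda_h$. The $i$th vector of the transformed basis lies in $\fm_xB$ whenever $d_x>m-i$. Since the zeros of $f_i$ are simple, it lies in $f_iB$.
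\end{proof}

\section{Crystalline classes and $\cH$-structure}

This section proves Theorem \ref{D}. The idea is that the part of the cokernel of $\cL_V$ supported at one character can be read off from \eqref{eq:five}, where it appears as a space of Bloch--Kato classes.

\subsection{The target of the regulator}

\begin{lemma}\label{lem:local}
Let $\omega=\omega_{n,j}$ and $a\in\cD[1/t]$.
\begin{enumerate}
\item[(a)] If $\omega^2a=0$, then $\omega a=0$.
\item[(b)] If $j\ge0$ and $\omega a\in\cM$, then $a\in\cM$.
\item[(c)] If $j\ge0$, then $\omega$ acts bijectively on $\cM/(\psi-1)$.
\item[(d)] $V^H$ and $V_H$ are direct sums of modules $E_x$ with $x\in\Sigma$ and $j(x)\le r_m$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $K_N((t))\otimes_K\DdR(V)$ the operator $\omega$ acts separately on each coefficient. On the coefficient of $t^k$ it acts as $\chi(\gamma_n)^{k-j}\gamma_n-1$, with $\gamma_n$ of finite order. This operator is semisimple, and it is invertible unless $k=j$. Applying $\iota_N$ gives (a) and (b).

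The same argument for $V^*$ shows that $\omega_{n,-1-j}$ is injective on $\cM^\vee$ for $j\geq 0$. By (F3), $\omega$ is then surjective on the finite-dimensional space $\cM/(\psi-1)$, which proves (c).

Since $V^H\subseteq\cM$ is finite-dimensional, it embeds in $(K_N[t]/t^k)\otimes_K\DdR(V)$ for large $N$ and $k$. Its Hodge--Tate weights are at most $r_m$, so (d) holds for $V^H$. Applying this to the representation $V_H$ completes the proof.
\end{proof}

Part (d) shows that $n_0(V)$ is well defined. By (F4) and part (b), for $j\ge0$ we have
\[\cM[\omega_{n,j}]=t^j\Dcris(V|_{G_{K_n}}).\]
The union $D_\infty=\bigcup_n\Dcris(V|_{G_{K_n}})$ is finite-dimensional, because $K_\infty$ has finite residue field. Fix $h>r_m$ such that $1-p^j\vp$ is bijective on $D_\infty$ for all $j\ge h$; we may increase $h$ at will. Then \eqref{eq:P} and \eqref{eq:lambda} give
\begin{equation}\label{eq:Mf}
\cM_f=(1-\vp)\cM+\bigoplus_{0\le j<h}t^jD_\infty,\qquad\lambda_h\cM_f\subseteq(1-\vp)\cD,
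\end{equation}
since $\lambda_h$ kills the second summand. Put $\cC=(1-\vp)\cD^{\psi=1}$. By (F3), $\cC=\cH\cdot\image(\cL_V)$.

\begin{proposition}\label{prop:P}
The $\cH$-modules $\cC\subseteq\cP(V)$ are free of rank $m$, and $\lambda_h\cP(V)\subseteq\cC$.
\end{proposition}

\begin{proof}
An element $(1-\vp)a$ is killed by $\psi$ if and only if $\psi a=a$. So \eqref{eq:Mf} shows that $\lambda_h\cP(V)\subseteq\cC$, and that $(1-\vp)\cM^{\psi=1}$ has finite codimension in $\cP(V)$. By (F3), both $\cC$ and $\cP(V)$ are finitely generated and torsion-free. Their components are therefore free. The rank is $m$ because $\cC\cong\cD^{\psi=1}/V^H$.
\end{proof}

\subsection{Bloch--Kato classes}

For $j\ge0$, let $F_{n,j}$ be the image of $H^1_f(K_n,V(-j))(j)$ in $(\cD/(1-\vp))[\omega_{n,j}]$. By (F2) we may also regard it as a subspace of $H^1(K_\infty,V)$.

\begin{proposition}\label{prop:key}
Let $j\ge0$ and $\omega=\omega_{n,j}$.
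\begin{enumerate}
\item[(a)] The map $H^1_f(K_n,V(-j))(j)\to F_{n,j}$ is bijective.
\item[(b)] Let $y\in\cD$ satisfy $\omega[y]=0$ in $\cD/(1-\vp)$. Then $[y]\in F_{n,j}$ if and only if $y\in\cM_f$.
\item[(c)] The map $\psi:F_{n,j}\to(\cD/(\psi-1))[\omega]$ is surjective.
\end{enumerate}
\end{proposition}

\begin{proof}
A pair $(y,z)$ as in (F2) describes an extension $\cD(-j)\oplus\cR e$ with $(1-\vp)e=y$ and $(\gamma_n-1)e=z$. Its class lies in $H^1_f$ exactly when $1$ lifts to $\Dcris$ of the extension. By (F4), this means that $e-a$ is $\Gamma_n$-invariant for some $a\in\cD[1/t]$. In view of Lemma \ref{lem:local}(b), we obtain
\begin{equation}\label{eq:crit}
(y,z)\text{ represents a class in }H^1_f\iff z\in\omega\cM .
\end{equation}

(a) A class in the kernel is represented by a pair $(0,z)$ with $z\in V^H$. Since $V^H$ is semisimple, we may change $z$ by an element of $\omega V^H$ and assume $\omega z=0$. By \eqref{eq:crit} we have $z=\omega a$ for some $a\in\cM$, so $z=0$ by Lemma \ref{lem:local}(a).

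(b) Suppose $[y]\in F_{n,j}$. Then there is a pair $(y,\omega a)$ as in (F2) with $a\in\cM$. The element $y-(1-\vp)a$ of $\cM$ is killed by $\omega$, so $y\in\cM_f$.

For the converse, take $h>j$. As $\omega$ and $\lambda_h/\omega$ have no common zero, there is a multiple $\epsilon\in\cH$ of $\lambda_h/\omega$ with $\epsilon\equiv1\bmod\omega$. By \eqref{eq:Mf} we can write $y=(1-\vp)a+b$ with $a\in\cM$ and $\lambda_hb=0$. Put $z=\omega\epsilon a$, which lies in $\cD$ by \eqref{eq:lambda}. Then $\omega\epsilon y=(1-\vp)z$, and the pair $(\epsilon y,z)$ satisfies \eqref{eq:crit}. Hence $[y]=[\epsilon y]\in F_{n,j}$.

(c) Let $w\in\cD$ represent a class killed by $\omega$. By Lemma \ref{lem:local}(c), $w=(\psi-1)a$ for some $a\in\cM$. Multiplying $w$ and $a$ by $\epsilon$ does not change the class of $w$, so we may assume that $z=\omega a$ lies in $\cD$. Put $a_0=(1-\vp\psi)a\in\cM^{\psi=0}$. Then $\omega a_0\in\cD^{\psi=0}$. Since $\omega$ is bijective on both $\cD^{\psi=0}$ and $\cM^{\psi=0}$, we get $a_0\in\cD$. Thus $y=(1-\vp)a=a_0+\vp(w)$ lies in $\cD$. The pair $(y,z)$ satisfies \eqref{eq:crit}, and $\psi y=w$.
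\end{proof}

For $x\in\Sigma_n$ with $j(x)=j$, put $F_x=F_{n,j}[\fm_x]$. By (b), this is independent of $n$. By the normal basis theorem, $K_n\otimes_K\DdR(V)/\Fil^{-j}$ is free of rank $\#\{i:r_i>j\}$ over $E[\Gal(K_n/K)]$. So (a) and (F5) give
\begin{equation}\label{eq:dimF}
\dim_{E_x}F_x=\#\{i:r_i>j\}+a_x .
\end{equation}

\subsection{The cokernel of the regulator}

\begin{theorem}[Theorem \ref{D}]\label{thm:reg}
There is an exact sequence of $\cH$-modules
\[0\to V^H\to\cH\otimes_\Lambda H^1_{\Iw}(K,T)\xrightarrow{\cL_V}\cP(V)\to\prod_{x\in\Sigma}F_x\to\bigoplus_{x\in\Sigma}H^2_{\Iw}(K,V)[\fm_x]\to0 .\]
In particular $\cP(V)/\cC\cong\prod_{x\in\Sigma}E_x^{e_x}$. Its elementary divisors are $[f_1;\dots;f_m]$, where $f_i$ has simple zeros, exactly at the $x$ with $e_x>m-i$. If $V^H=V_H=0$, then $f_i=\lambda_{r_i}$.
\end{theorem}

\begin{proof}
Let $\omega=\omega_{n,j}$ with $j\geq 0$. If $y\in\cM^{\psi=0}$ and $\omega y\in\cC$, then $y\in\cD^{\psi=0}$ by (F3). So $(\cP(V)/\cC)[\omega]$ consists of the classes in $(\cD^{\psi=0}/\cC)[\omega]$ whose representatives lie in $\cM_f$. By \eqref{eq:five} and Proposition \ref{prop:key}(b),
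\[(\cP(V)/\cC)[\omega]=\ker\bigl(F_{n,j}\to(\cD/(\psi-1))[\omega]\bigr).\]
The map on the right is surjective by Proposition \ref{prop:key}(c). The exact sequence now follows from Proposition \ref{prop:P} and \eqref{eq:product}. The multiplicities follow from \eqref{eq:dimF} and $H^2_{\Iw}(K,V)\cong V_H(-1)$.

We have $\#\{k:r_k>j\}>m-i$ if and only if $r_i>j$. Also $a_x=b_x=0$ for all but finitely many $x$. So an element $f_i$ with the stated zeros exists: on each component it is $\lambda_{r_i}$ times a ratio of polynomials, and it is $\lambda_{r_i}$ itself if $V^H=V_H=0$. Lemma \ref{lem:smith} completes the proof.
\end{proof}

\section{The construction of Coleman maps for de Rham representations}

\subsection{The lattice}

The $\omega_{n,j}$ for fixed $n$ are pairwise coprime in $\Lambda_E$, and $F_{n,j}=0$ for $j>r_m$ by \eqref{eq:dimF}. Hence
\[Z_n(V)=\bigoplus_{j=0}^{r_m}F_{n,j}=\bigoplus_{x\in\Sigma_n}F_x\]
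is a finite-dimensional $\Lambda_E$-module, killed by $\Omega_n=\prod_{j=0}^{r_m}\omega_{n,j}$.

\begin{theorem}\label{thm:free}
The module $Z_n(T)$ is finitely generated over $\cO$, the module $\cW_n(T)$ is free of rank $m$ over $\Lambda$, and the following sequence is exact:
\[0\to T^H\to H^1_{\Iw}(K,T)\xrightarrow{1-\vp}\cW_n(T)\to Z_n(T)\xrightarrow{\psi}H^2_{\Iw}(K,T).\]
\end{theorem}

\begin{proof}
Exactness follows from \eqref{eq:W}, \eqref{eq:five} and (F1).

The module $H^1(K_\infty,T)=\varprojlim_kH^1(K_\infty,T/\varpi^k)$ is $\varpi$-adically separated. Its torsion submodule is the quotient of $(V/T)^H$ by its divisible part, and so is finite. For large $k$, therefore, $\varpi^kZ_n(T)$ is isomorphic to an $\cO$-submodule of $Z_n(V)$ containing no $E$-line. Such a submodule is finitely generated, and hence so is $Z_n(T)$. It follows that $\cW_n(T)$ is finitely generated of rank $m$ over $\Lambda$.

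The quotient $\DD(T)^{\psi=0}/\cW_n(T)$ embeds in $H^1(K_\infty,V)/Z_n(V)$, so it has no $\varpi$-torsion. Thus $\cW_n(T)/\varpi$ embeds in $\DD(T)^{\psi=0}/\varpi$, on which $X=\omega_{1,0}$ is bijective by (F1). Each component of $\cW_n(T)/\varpi$ is therefore free over $(\cO/\varpi)[[X]]$. Since $\cW_n(T)$ has no $\varpi$-torsion, it is free by Nakayama's lemma.
\end{proof}

\subsection{The logarithmic matrix}

Put $C=(1-\vp)\DD(V)^{\psi=1}$. It is a submodule of $\cW_n(V)$ of rank $m$, so it is free over $\Lambda_E$. By (F3) the map $\cH\otimes_{\Lambda_E}C\to\cC$ is surjective. It is an isomorphism because both sides are free of rank $m$.

\begin{proposition}\label{prop:compare}
The module $\cW_n(V)$ lies in $\DD^\dagger(V)\cap\cP(V)$, and the inclusion induces an isomorphism
\[\cW_n(V)/C\xrightarrow{\ \sim\ }\bigoplus_{x\in\Sigma_n}(\cP(V)/\cC)[\fm_x].\]
\end{proposition}

\begin{proof}
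The module $\cW_n(V)/C$ embeds in $Z_n(V)$, so it is the direct sum of its $\omega_{n,j}$-torsion submodules for $j\ge0$. Fix $\omega=\omega_{n,j}$. By (F1), the submodule $\omega^{-1}C$ of $\DD(V)^{\psi=0}$ lies in $\DD^\dagger(V)$. An element $y\in\omega^{-1}C$ belongs to $\cW_n(V)$ if and only if $[y]\in F_{n,j}$. By (F2) and Proposition \ref{prop:key}(b), this holds if and only if $y\in\cP(V)$. Since $\Lambda_E/\omega=\cH/\omega$, the map $\omega^{-1}C/C\to\omega^{-1}\cC/\cC$ is bijective. It therefore identifies $(\cW_n(V)/C)[\omega]$ with $(\cP(V)/\cC)[\omega]$. Now sum over $j$.
\end{proof}

\begin{definition}
Choose a $\Lambda$-basis $(w_i)$ of $\cW_n(T)$ and an $\cH$-basis $(v_i)$ of $\cP(V)$, written as columns. The \emph{Coleman map} $\Col=(\Col_i):H^1_{\Iw}(K,T)\to\Lambda^m$ and the \emph{logarithmic matrix} $\underline M$ are defined by $(1-\vp)z=\sum_i\Col_i(z)w_i$ and $(w_i)=\underline M\,(v_i)$. Thus
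\[\cL_V(z)=\Col(z)\cdot\underline M\cdot(v_i).\]
\end{definition}

\begin{theorem}[Theorem \ref{A}]\label{thm:main}
For every $n\ge1$, the map $\cH\otimes_\Lambda\cW_n(T)\to\cP(V)$ is injective, with cokernel isomorphic to $\prod_{x\in\Sigma\setminus\Sigma_n}E_x^{e_x}$. If $n\ge n_0(V)$, then
\[\underline M=U\cdot\operatorname{diag}(\fn_{n,r_1},\dots,\fn_{n,r_m})\cdot U'\]
for some $U\in\SL_m(\cH_\infty)$ and $U'\in\GL_m(\cH)$.
\end{theorem}

\begin{proof}
The source is free of rank $m$ and the image contains $\cC$, so the map is injective. By Proposition \ref{prop:compare}, its image in $\cP(V)/\cC\cong\prod_{x\in\Sigma}E_x^{e_x}$ is the sum of the factors with $x\in\Sigma_n$, of which only finitely many are non-zero. This gives the cokernel.

If $n\ge n_0(V)$ and $x\in\Sigma\setminus\Sigma_n$, then $a_x=b_x=0$. In that case $e_x>m-i$ if and only if $j(x)<r_i$, that is, if and only if $\fn_{n,r_i}$ vanishes at $x$. Apply Lemma \ref{lem:smith} with $f_i=\fn_{n,r_i}$.
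\end{proof}

\subsection{Bounded bases}

We call $V$ \emph{potentially ordinary} if it has a finite filtration by subrepresentations $V=V_0\supseteq V_1\supseteq\cdots\supseteq 0$ such that all Hodge--Tate weights of $V_k/V_{k+1}$ equal $k$. The ``only if'' part of the next proof borrows an idea from Berger's work on universal norms \cite{Ber05}.

\begin{theorem}\label{thm:bounded}
There exist $n\ge n_0(V)$ and a $\Lambda_E$-basis $(w_i)$ of $\cW_n(V)$ such that $(w_i/\fn_{n,r_i})$ is a basis of $\cP(V)$ if and only if $V$ is potentially ordinary. In that case such a basis exists for all large $n$.
\end{theorem}

\begin{proof}
The modules $\cW_n(V)$ and $\cP(V)$ are functorial in $V$. If $V'\subseteq V$ is a subrepresentation, the kernel of $\cW_n(V)\to\cW_n(V/V')$ is a direct summand, since $\Lambda_E$ is a product of principal ideal domains. Its rank is $[K:\Qp]\dim V'$, because $H^1_{\Iw}$ is exact up to torsion.

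Suppose that the basis exists. The intersection $\DD^\dagger(V)\cap t^k\cM$ is a subspace over the field $\mathbb B_K^\dagger$, stable under $E$, $\vp$ and $\Gamma$. It is therefore \'etale, and equals $\DD^\dagger(V_k)$ for a subrepresentation $V_k$. These subrepresentations decrease with $k$. By (F4),
\[\Fil^0\bigl(K_N((t))\otimes_K\DdR(V_k)\bigr)\subseteq t^kK_N[[t]]\otimes_K\DdR(V_k)\]
for large $N$, so the weights of $V_k$ are at least $k$. If $r_i\ge k$, then $\prod_{j<k}\omega_{n,j}\cdot w_i$ lies in $\lambda_k\cM$, and hence in $\DD^\dagger(V_k)$ by \eqref{eq:lambda}. Comparing ranks gives $[K:\Qp]\dim V_k\ge\#\{i:r_i\ge k\}$. So all weights of $V/V_k$ are less than $k$, and $V$ is potentially ordinary.

Conversely, suppose $V$ is potentially ordinary. Take $n$ at least as large as every $n_0(V_k)$ and $n_0(V/V_k)$. Let $y$ lie in the kernel $W^k$ of $\cW_n(V)\to\cW_n(V/V_k)$, and write $\Omega_ny=(1-\vp)z$ with $z\in\DD(V)^{\psi=1}$. The image of $z$ in $\DD(V/V_k)$ lies in $(V/V_k)^H$, which is killed by $\Omega_n$. So $\Omega_nz\in\DD(V_k)^{\psi=1}$. By Theorem \ref{thm:main} for $V_k$,
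\[\Omega_n^2y\in\cW_n(V_k)\subseteq\fn_{n,k}\cP(V_k)\subseteq\fn_{n,k}\cP(V).\]
Since $\Omega_n$ and $\fn_{n,k}$ generate the unit ideal, $W^k\subseteq\fn_{n,k}\cP(V)$. The $W^k$ form a flag of direct summands of ranks $\#\{i:r_i\ge k\}$. So there is a basis with $w_i\in W^{r_i}$, and Lemma \ref{lem:smith}(a) applies to it.
\end{proof}

\section{Integral images of the Coleman maps}

Fix $n\ge1$ and a basis of $\cW_n(T)$. For $x\in\Sigma_n$, let $S_x\subseteq E_x^m$ be the span of the values at $x$ of the elements of $\image(\Col)$. Put
\[S=\{f\in\Lambda^m:f(x)\in S_x\text{ for all }x\in\Sigma_n\}.\]

\begin{theorem}\label{thm:images}
The subspace $S_x$ has codimension $e_x$. Moreover:
\begin{enumerate}
\item[(a)] $S/\image(\Col)$ is isomorphic to the finite group $\ker\bigl(H^1(K_\infty,T)[\varpi^\infty]\to H^2_{\Iw}(K,T)\bigr)$. In particular, $\image(\Col)=S$ if $(T/\varpi T)^H=0$.
\item[(b)] Let $I_i$ be the set of $x\in\Sigma_n$ such that the $i$th coordinate vanishes on $S_x$. Then $I_i$ is finite, and $\image(\Col_i)$ has finite index in the ideal of elements of $\Lambda$ vanishing on $I_i$.
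\item[(c)] The basis can be chosen so that every $\Col_i$ has finite cokernel if and only if $e_x<m$ for all $x\in\Sigma_n$. This holds when $r_1=0$ and $V^H=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $Q$ be the cokernel of $\Col$. By Theorem \ref{thm:free}, $Q=\ker(Z_n(T)\to H^2_{\Iw}(K,T))$, and this is finitely generated over $\cO$. By Proposition \ref{prop:compare} and Theorem \ref{thm:reg}, $Q[1/p]\cong\bigoplus_{x\in\Sigma_n}E_x^{e_x}$. The fibre of $Q[1/p]$ at $x$ is $E_x^m/S_x$, which gives the codimension.

It follows that $S$ is the kernel of $\Lambda^m\to Q[1/p]$, so $S/\image(\Col)=Q[\varpi^\infty]$. By definition $Z_n(T)$ contains $H^1(K_\infty,T)[\varpi^\infty]$, which is a quotient of $(V/T)^H$. This proves (a).

The cokernel $Q_i$ of $\Col_i$ is a cyclic quotient of $Q$. So $Q_i[1/p]=\bigoplus_{x\in I_i}E_x$, and the kernel of $Q_i\to Q_i[1/p]$ is finite. This proves (b).

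If $e_x=m$, then $x\in I_i$ for every basis. If all $e_x<m$, the linear forms on $E^m$ which vanish on some $S_x$ lie in a finite union of proper subspaces. We can then change basis by a matrix in $\GL_m(\cO)$ so that no coordinate lies in this union. Finally, if $r_1=0$ and $V^H=0$, then $e_x\le m-1$ by definition.
\end{proof}

\begin{remark}
Let $V$ be the restriction to $G_{\Qp}$ of the representation attached to a newform of weight $k\ge2$ and \emph{any} level, twisted to have weights $0$ and $k-1$. Suppose that $V$ is absolutely irreducible, as it is when the form is supercuspidal at $p$. Taking $n=1$, we obtain two integral Coleman maps with finite cokernels, and a logarithmic matrix with elementary divisors $[1;\fn_{1,k-1}]$.
\end{remark}

\section{The Coleman maps for crystalline representations}

In this section $K=\Qp$ and $V$ is crystalline. Write $D=\Dcris(V)$, let $\cR^+\subset\cR$ be the ring of series in $\pi$ converging on the open unit disc, and put $\cM^+=\cR^+\otimes_ED$. Then $\cM=\cR\otimes_ED$. The Mellin transform $f\mapsto f\cdot(1+\pi)$ identifies $\cH\otimes_ED$ with $(\cM^+)^{\psi=0}$.

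For large $k$, the series $\sum_i\vp^i$ converges on $\pi^k\cM^+$ \cite[\S2.2]{PR94}. Since $\cM^+=\pi^k\cM^++E[t]\otimes D$, we obtain
\begin{equation}\label{eq:plus}
\cM^+\subseteq\cM_f .
\end{equation}

We need the following facts from \cite{Ber04} and \cite[Appendix A]{Ber03}. The Wach module $N=\NN(T)\subset\DD^\dagger(V)$ is a $\Gamma$-stable free $\cO[[\pi]]$-module, and a basis of $N$ is a basis of $\DD(T)$. We have $N\subseteq\vp^*N$, and $\pi^{r_m}N$ is stable under $\vp$. Also $N\subseteq\cM^+$, and the determinant of $\cR^+\otimes N\to\cM^+$ is $(t/\pi)^s$ up to a unit, where $s=\sum r_i$. If $V$ has no trivial quotient, then $\DD(T)^{\psi=1}\subseteq N$. In that case $1$ is not an eigenvalue of $\vp$ on $D$, since $\Dcris(V^*)^{\vp=1}=\Fil^0\Dcris(V^*)^{\vp=1}=H^0(\Qp,V^*)$.

\subsection{The image of the Perrin-Riou regulator}

For $x=\chi^j\theta\in\Sigma$, define a subspace of $E_x\otimes_ED$ by
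\[
D_x=\begin{cases}
(1-p^j\vp)\{v\in D:(1-p^{-1-j}\vp^{-1})v\in\Fil^{-j}D\}&\text{if }\theta=1,\\
E_x\otimes\vp^n(\Fil^{-j}D)&\text{if $\theta$ has conductor $p^n>1$.}
\end{cases}
\]
For $x\in\Sigma_1$, and when no eigenvalue of $\vp$ lies in $p^{\mathbb Z}$, these are the spaces $V_{i,\eta}$ of \cite{LLZ11}.

\begin{theorem}\label{thm:target}
If $V$ has no trivial quotient, then $\cP(V)=\cH\otimes_ED$, and
\[\cH\cdot\image(\cL_V)=\{f\in\cH\otimes_ED:f(x)\in D_x\text{ for all }x\in\Sigma\}.\]
\end{theorem}

\begin{proof}
We first check that $D_x$ has codimension $e_x$. If $\theta\ne1$ this is clear, since $a_x=b_x=0$ for crystalline $V$. If $\theta=1$, put $\beta=1-p^{-1-j}\vp^{-1}$. The cokernel of $\beta:D\to D/\Fil^{-j}D$ is dual to $\Fil^0\Dcris(V^*(1+j))^{\vp=1}$, so it has dimension $b_x$. The kernel therefore has dimension $\dim\Fil^{-j}D+b_x$. This kernel meets $\ker(1-p^j\vp)$ in $(\Fil^{-j}D)^{\vp=p^{-j}}$, which has dimension $a_x$. The claim follows.

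Next let $z\in\DD(T)^{\psi=1}\subseteq\cM^+$ and $f=\cL_V(z)$. We show that $f(x)\in D_x$, by a computation as in \cite{Ber03}. Let $(\zeta_n)$ be a compatible system of primitive $p^n$th roots of unity, and let $z_n\in K_n\otimes D$ be the coefficient of $t^j$ in $z(\zeta_ne^t-1)$. With $\vp$ acting on $D$ alone, the equation $\psi z=z$ gives
\[\Tr_{K_{n+1}/K_n}z_{n+1}=p^{1+j}\vp z_n\quad(n\ge1),\qquad z_0+\Tr_{K_1/\Qp}z_1=p^{1+j}\vp z_0 .\]
The coefficient of $t^j$ in $\iota_n(z)$ is $p^{-nj}\vp^{-n}z_n$. So $z_n\in K_n\otimes\vp^n\Fil^{-j}D$ for large $n$, by (F4). The trace relations extend this to all $n\ge1$, and show that $\beta z_0\in\Fil^{-j}D$. Comparing coefficients in $(1-\vp)z=f\cdot(1+\pi)$ gives
\[f(\chi^j)=j!\,(1-p^j\vp)z_0,\qquad\tau(\theta^{-1})f(\chi^j\theta)=j!\sum_{\sigma\in\Gal(K_n/\Qp)}\theta^{-1}(\sigma)\sigma(z_n),\]
where $\theta$ has conductor $p^n>1$ and $\tau$ is the Gauss sum. Hence $f(x)\in D_x$.

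By \eqref{eq:plus} we have $\cC\subseteq\cH\otimes D\subseteq\cP(V)$. The fibre of $(\cH\otimes D)/\cC$ at $x$ surjects onto $(E_x\otimes D)/D_x$, which has dimension $e_x$. By Theorem \ref{thm:reg}, the fibre of the larger module $\cP(V)/\cC$ has dimension exactly $e_x$. So \eqref{eq:product} shows that both modules equal $\prod_x(E_x\otimes D)/D_x$.
\end{proof}

\subsection{Comparison with Wach modules}

Let $N_n=(\vp^n)^*N$ be the $\cO[[\pi]]$-span of $\vp^n(N)$. Then $N_{n-1}\subseteq N_n\subseteq\cM^+$ and $\psi(N_n)=N_{n-1}$. The determinant of $\cR^+\otimes N_n\to\cM^+$ is $(t/\vp^n(\pi))^s$ up to a unit.

\begin{theorem}\label{thm:wach}
For $n\ge1$, the natural map $N_n/(1-\vp)N_{n-1}\to H^1(K_\infty,T)$ is injective with image $Z_n(T)$. If $V$ has no trivial quotient, then $\cW_n(T)=N_n^{\psi=0}$.
\end{theorem}

\begin{proof}
Write $Y=N_n/(1-\vp)N_{n-1}$.

\emph{Step 1: $Y$ is a saturated submodule of $H^1(K_\infty,T)$.} Suppose that $a\in\DD(T)/\varpi$ has a pole of order $k\ge1$ with respect to the lattice $N_{n-1}/\varpi$. With respect to $N_n/\varpi$, the element $\vp(a)$ has a pole of order $pk$, while $a$ has a pole of order at most $k$. So the map
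\[1-\vp:\DD(T)/N_{n-1}\to\DD(T)/N_n\]
is injective modulo $\varpi$. Both modules are $\varpi$-torsion-free and $\varpi$-adically separated, so the map is injective with torsion-free cokernel. By the snake lemma, $N_{n-1}^{\vp=1}=T^H$, and $Y$ embeds in $H^1(K_\infty,T)$ with torsion-free cokernel.

\emph{Step 2: $Y[1/p]=Z_n(V)$.} The map $1-\vp$ is bijective on $L=\pi^{r_m+1}N$, because $\pi^{r_m}N$ is $\vp$-stable and $\vp^i(\pi)\to0$ in $\cO[[\pi]]$. We obtain an exact sequence of finite-dimensional representations of $\Gamma$:
\[0\to V^H\to(N_{n-1}/L)[1/p]\xrightarrow{1-\vp}(N_n/L)[1/p]\to Y[1/p]\to0 .\]
So $Y[1/p]$ has the same composition factors as $V^H\oplus(N_n/N_{n-1})[1/p]$.

Put $q_n=\vp^n(\pi)/\vp^{n-1}(\pi)$. After inverting $p$, the inclusion $N_{n-1}\subseteq N_n$ has determinant $q_n^s$ up to a unit. Its cokernel thus has dimension $s[K_n:\Qp]$, and is a quotient of
\[N_n[1/p]/q_n^s=\cM^+/q_n^s\cong(K_n[t]/t^s)\otimes_{\Qp}D .\]
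It follows that all characters occurring in $Y[1/p]$ lie in $\Sigma_n$. By \eqref{eq:dimF}, it also follows that
\[\dim Y[1/p]=\dim V^H+s[K_n:\Qp]=\dim Z_n(V).\]

The embedding of $Y[1/p]$ in $H^1(K_\infty,V)$ factors through $\DD^\dagger(V)/(1-\vp)$, which equals $\cD/(1-\vp)$ by (F2). There $Y[1/p]$ is killed by $\lambda_h$, by \eqref{eq:plus} and \eqref{eq:Mf}. Since $\lambda_h$ has simple zeros, $Y[1/p]$ is the sum of its $\omega_{n,j}$-torsion subspaces for $j\geq 0$. By Proposition \ref{prop:key}(b) and \eqref{eq:plus}, these lie in the $F_{n,j}$. So $Y[1/p]\subseteq Z_n(V)$, and the dimensions agree. Together with Step 1, this gives $Y=Z_n(T)$.

\emph{Step 3: the case of no trivial quotient.} We now know that $N_n^{\psi=0}\subseteq\cW_n(T)$, and that any $y\in\cW_n(T)$ has the form $(1-\vp)a+b$ with $a\in\DD(T)$ and $b\in N_n$. Put $N'=N_{n-1}$. Then $(\psi-1)a=-\psi b\in N'$. It suffices to show that $\psi-1$ is injective on $\DD(T)/N'$, for then $a\in N'$ and $y\in N_n$. We follow the proof of \cite[Theorem A.3]{Ber03}.

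Since $N'\subseteq\vp^*N'$, the operator $\psi$ preserves $N'$ and $\pi^{-1}N'$. Modulo $\varpi$ it maps $\pi^{-k}N'$ into $\pi^{-\lceil k/p\rceil}N'$. So $\psi-1$ is injective on $\DD(T)/\pi^{-1}N'$ modulo $\varpi$, and hence injective on that module. Let $(e_i)$ be a basis of $N'$, and write $v\in N'$ as $\sum g_i\vp(e_i)$. Then
\[\psi(v/\pi)=\pi^{-1}\sum\psi(q_1g_i)e_i\equiv\pi^{-1}\sum g_i(0)e_i\pmod{N'} .\]
Thus $\psi$ acts on $\pi^{-1}N'/N'\cong N'/\pi N'\subset D$ as $\vp^{-1}$, which does not have the eigenvalue $1$.
\end{proof}

This proves Theorem \ref{B}. In particular, if $V$ has no trivial quotient, the Wach module is determined by Bloch--Kato conditions:
\[\NN(T)=\{v\in\DD(T):[(1+\pi)\vp(v)]\in Z_1(T)\}.\]
We end by showing that \cite[Theorem A]{LLZ11} holds over the smaller ring $\cH_\infty$.

\begin{corollary}
Let $V$ be any crystalline representation of $G_{\Qp}$ with non-negative Hodge--Tate weights. Let $\underline M$ express a $\Lambda$-basis of $(\vp^*\NN(T))^{\psi=0}$ in terms of a basis of $D$. Then
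\[\underline M\in\GL_m(\cH_\infty)\cdot\operatorname{diag}(\fn_{1,r_1},\dots,\fn_{1,r_m})\cdot\GL_m(\cH_\infty).\]
\end{corollary}

\begin{proof}
An unramified twist multiplies $\vp$ by a unit of $\cO$ and does not change the inclusion of $\Gamma$-modules $(\vp^*N)^{\psi=0}\subset(\cM^+)^{\psi=0}$. So we may assume that $V$ has no trivial quotient. Theorems \ref{thm:main}, \ref{thm:target} and \ref{thm:wach} then give $\underline M=U\operatorname{diag}(\fn_{1,r_i})U'$ with $U\in\SL_m(\cH_\infty)$ and $U'\in\GL_m(\cH)$.

Let $G$ be the matrix over $\cR^+$ expressing a basis of $N$ in a basis of $D$. Since $N\subseteq\vp^*N$, we have $G=Q\vp(G)A$ with $Q$ bounded and $A$ constant. Hence $|G|_\rho\le c\,|G|_{\rho^p}$ for a constant $c$ and all $\rho$ near $1$, so $G$ is tempered. A distribution is tempered if and only if its Mellin transform is, so $\underline M$ is tempered. Gauss norms are multiplicative and increase with $\rho$, so dividing $U^{-1}\underline M$ by the $\fn_{1,r_i}$ preserves temperedness. Thus $U'$ has entries in $\cH_\infty$. Its determinant lies in $\cH^\times=\Lambda_E^\times$, so $U'\in\GL_m(\cH_\infty)$.
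\end{proof}

\end{document}
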